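\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ms{\overline{MS}}
\def\Lam{\Lambda}

\begin{document}

\title{$\Lam^{\rm QCD}_{\ms}$ from Renormalization Group Optimized Perturbation at Fourth Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the renormalization group optimized calculation of $F/\Lam_{\ms}$, where $F$ is the pion decay constant in the chiral limit, one order beyond existing results. The axial Ward identity and published five-loop results fix the subtraction coefficient that had to be guessed at third order. The real solutions at fourth order then need no unknown input. We find $F/\Lam_{\ms}=0.238$ for two flavors and $0.256$ for three, giving $\Lam^{n_f=2}_{\ms}=361\pm26\pm5$ MeV and $\Lam^{n_f=3}_{\ms}=308\pm20\pm11$ MeV. The first error is the shift from third order, which is larger than the preceding shift. We also prove, at every order and in every scheme, that the renormalization group condition has exactly two asymptotically free branches, which are complex conjugate at weak coupling. Assuming analytic renormalization group functions and factorially bounded coefficients, we prove that the approximants converge, in a scaling region, to a scheme-independent Borel transform.
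\end{abstract}
\maketitle

QCD without quark masses has a single scale. We set $g=4\pi\alpha_S$ and use the coupling $x=2b_0g=(33-2n_f)\alpha_S/6\pi$. The renormalization group (RG) equations read
\be
\frac{dx}{d\ln\mu}=-x^2c(x),\qquad \frac{d\ln m}{d\ln\mu}=-xA(x),
\label{run}
\ee
with $c=\sum c_jx^j$, $A=\sum A_jx^j$, $c_0=1$ and $A_0\equiv a=12/(33-2n_f)$. The scale $\Lam\equiv\Lam_{\ms}$ is defined by
\begin{align}
\ln\frac{\mu}{\Lam}&=\frac1x+c_1\ln\frac x2+I(x),\label{Lam}\\
I(x)&=\int_0^x\frac{\theta(x')-c_1}{x'}\,dx',\qquad \theta=\frac{1-1/c}{x}.\nonumber
\end{align}
Its most precise values come from the lattice~\cite{FLAG}. An independent route is to calculate the pure number $F/\Lam$ analytically, where $F$ is the pion decay constant for $n_f$ massless flavors.

Kneur and Neveu did this with RG optimized perturbation (RGOPT), which they had first tested on the Gross--Neveu model~\cite{GN}. In Ref.~\cite{KN11} they obtained $\Lam^{n_f=2}=255^{+40}_{-15}$ MeV from complex solutions up to third order. One subtraction coefficient, $s_4$, was unknown, and was either dropped or estimated by a Pad\'e approximant. They later obtained real solutions through a change of renormalization scheme, with the results $\Lam^{n_f=2}=359^{+38}_{-26}\pm5$ MeV and $\Lam^{n_f=3}=317^{+14}_{-7}\pm13$ MeV~\cite{KN13,KN13p}. To our knowledge third order is still the highest reached for this ratio. Five-loop work has concerned the quark condensate~\cite{KN20,MMS}.

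In this letter we determine $s_4$, complete the third order, and obtain the real solutions at fourth order. We also establish several properties of the method that hold at all orders. The tables contain what is needed to check the fourth-order numbers by substitution.

We first recall the construction of Ref.~\cite{KN11}. In an RG-invariant series $P(m,x)$ one replaces
\be
m\to m(1-\delta)^a,\qquad x\to\delta x,
\label{subst}
\ee
expands through $\delta^k$, and sets $\delta=1$. The result $P_k$ is required to satisfy an optimization (OPT) condition and a reduced RG condition,
\be
\partial_mP_k=0,\qquad \left[\mu\partial_\mu-x^2c(x)\partial_x\right]P_k=0.
\label{cond}
\ee
Only branches compatible with asymptotic freedom (AF) are kept. These have $xL\to-1$ as $x\to0$, where $L=\ln(m/\mu)$. The exponent in (\ref{subst}) is the one for which such branches exist at every order~\cite{KN11,KN13}.

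The series for $F^2$ is the nonsinglet axial correlator at zero momentum, with $n_f$ quarks of equal mass $m$. We write it as $3P/2\pi^2$, with
\be
P=m^2\left[f(L,x)+\sigma(x)\right]=m^2\sum_{n\ge0}x^{n-1}p_n(L).
\label{P}
\ee
Here $f=-L+\cdots$ is the minimally subtracted correlator. It obeys an inhomogeneous equation, $d(m^2f)/d\ln\mu=m^2\Gamma$. The series $\sigma=\sum\sigma_nx^{n-1}$ restores RG invariance. In the notation of Ref.~\cite{KN11}, $s_n=-(3/2\pi^2)(2b_0)^{n-1}\sigma_n$.

To find $\sigma_4$ we need $\Gamma$ at five loops. By the axial Ward identity, $3f/4\pi^2$ is the coefficient of $q^2$ in the low-momentum expansion of the nonsinglet pseudoscalar correlator. Thus $f=\bar C^p_0/4$ in the notation of Ref.~\cite{Sturm}; see Eq.~(9) there. The $\ms$ counterterm proportional to $q^2$ does not depend on the quark mass. It is therefore that of the massless pseudoscalar correlator, which equals the massless scalar one.

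Write the latter as $3q^2h/4\pi^2$. At $\mu^2=-q^2$ one has $h=C$ and $\partial h/\partial\ln(-q^2)=-\tilde D/2$, where $\tilde D$ is the scalar Adler function. With $a_s=\alpha_S/\pi$, Ref.~\cite{CM} gives
\begin{align}
C={}&1+3.05422\,a_s+(30.09210-1.56437n_f)a_s^2\nonumber\\
&+(353.3221-36.82168n_f+0.48029n_f^2)a_s^3.
\end{align}
The function $\tilde D$ is known through $a_s^4$~\cite{BCK}, its last coefficient being $9470.759-1454.280n_f+54.7826n_f^2-0.45375n_f^3$. The equation $d(m^2h)/d\ln\mu=m^2\Gamma$ gives
\be
\Gamma=\tilde D-x^2c\,\frac{dC}{dx}-2xA\,C,
\ee
that is,
\begin{align}
\Gamma={}&1+\tfrac53a_s+(5.71842-n_f/3)a_s^2\nonumber\\
&+(28.9114-4.54569n_f-0.00576n_f^2)a_s^3\nonumber\\
&+(183.221-36.8573n_f\nonumber\\
&\qquad+0.94283n_f^2+0.00337n_f^3)a_s^4.
\end{align}
Up to normalization this is the known anomalous dimension $\gamma^{SS}$~\cite{BCK,CM}.

Let $\Gamma_n$ be the coefficient of $x^n$ in $\Gamma$. The condition $d(m^2\sigma)/d\ln\mu=-m^2\Gamma$ becomes
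\be
\sum_{j=0}^n\left[(n-j-1)c_j+2A_j\right]\sigma_{n-j}=\Gamma_n .
\label{sig}
\ee
For $n=0,1$ this reproduces the $s_0,s_1$ of Ref.~\cite{KN11}. For $n=4$ it also involves the five-loop coefficients $c_4$ and $A_4$, which are now known~\cite{beta5,gamma5}. We obtain
\be
s_4=\begin{cases}-5.13\times10^{-5},&n_f=2,\\ -6.97\times10^{-5},&n_f=3.\end{cases}
\ee

The remaining input is
\begin{align}
f|_{L=0}={}&\tfrac1{24}a_s+(1.4520+0.05674n_f)a_s^2\label{f0}\\
&+(-6.40674+2.03679n_f+0.02062n_f^2)a_s^3.\nonumber
\end{align}
The last term is Eq.~(57) of Ref.~\cite{Sturm}, divided by 4, with $n_h=n_f$ and $n_l=0$. The three-loop term follows from Table~1 of Ref.~\cite{CKS}, which uses the pole mass $M_p$. At $\mu=M_p$ its nonlogarithmic entry $D^p_0=4-3.9497a_s-(68.7626+7.7273n_f)a_s^2$ equals $4(m/M_p)^2(C-f)$, where $m/M_p=1-\frac43a_s-(14.2287+0.1036n_f)a_s^2$~\cite{pole}.

Equations (\ref{sig}) and (\ref{f0}) give the constants $r_n=p_n(0)$ in Table~\ref{tin}. The logarithms follow from RG invariance:
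\be
p_n'=-\sum_{j=0}^{n-1}\left[A_j(2+\partial_L)+(n-2-j)c_j\right]p_{n-1-j}.
\label{pn}
\ee
Hence $p_0,\dots,p_4$ are known completely, and $p_5$ is known up to its constant $r_5$. (Equation (\ref{pn}) gives $f_{30}$ and $f_{31}$ signs opposite to those printed in Ref.~\cite{KN11}. With our signs we recover the third-order root found there.)

\begin{table}[t]
\caption{Input coefficients.}
\begin{tabular}{|c|c||r|r|r|r|}
\hline
$n_f$&$n$&$c_n$&$A_n$&$\sigma_n$&$r_n$\\
\hline\hline
2&0&1&12/29&$-5.8$&$-5.8$\\
&1&0.41023&0.33650&2.25833&2.25833\\
&2&0.24725&0.26285&0.17037&0.17899\\
&3&0.24311&0.22677&0.00851&0.07553\\
&4&0.17268&0.22984&0.18380&0.16387\\
\hline
3&0&1&4/9&$-9$&$-9$\\
&1&0.39506&0.37449&4&4\\
&2&0.22079&0.27260&0.08298&0.09223\\
&3&0.23035&0.21588&$-0.10241$&$-0.02230$\\
&4&0.13800&0.21558&0.30950&0.30829\\
\hline
\end{tabular}
\label{tin}
\end{table}

We now derive four general properties, before turning to numbers. The first is a normal form. In terms of $\ell=L+1/x$,
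\be
P_k=m^2Q_k(\ell,x),\qquad Q_k=\sum_{j=0}^kx^jq_{kj}(\ell),
\label{Q}
\ee
where $q_{kj}$ is a polynomial of degree at most $j+1$. Its $\ell^{j+1}$ coefficient is $\sigma_0\binom{1-2a}{j+1}\binom kj$. In particular, no negative power of $x$ remains.

To see this, group (\ref{P}) as $m^2\sum_{i\ge0}x^{i-1}\Phi_i(xL)$. Equation (\ref{pn}) gives $\Phi_0=\sigma_0(1+xL)^{1-2a}$, with $\sigma_0=-1/(1-2a)$. Under (\ref{subst}), $xL$ becomes $\delta[x\ell-1+ax\ln(1-\delta)]$. At each order in $\delta$, the $i$th group is thus $x^{i-1}$ times a polynomial in $x$ and $x\ell$, which proves the degree bound. The monomials $x^j\ell^{j+1}$, including $1/x$, come only from $\Phi_0$ with the term $ax\ln(1-\delta)$ omitted. They sum to
\be
\frac{\sigma_0}{zx}(1+zx\ell)^{1-2a},\qquad z=\frac{\delta}{1-\delta}.
\ee
Truncating at $\delta^k$ and setting $\delta=1$ turns $z^j$ into $\binom kj$ and $1/z$ into zero, as required.

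The polynomials obey a simple recursion. The substituted series $G$ satisfies $\delta\partial_\delta G=x\partial_xG-az\,m\partial_mG$, with derivatives taken at fixed $\mu$. Put $\Delta_j=q_{kj}-q_{k-1,j}$ and take the coefficient of $\delta^k$. For $j<k$ this gives
\be
\Delta_j=-\frac{\Delta_{j+1}'+a(2+\partial_\ell)q_{k-1,j}}{k-j},
\label{rec}
\ee
starting from $\Delta_k=q_{kk}=p_{k+1}(\ell)$. Table~\ref{tq} lists the result for $k=4$.

In these variables $F^2/\Lam^2$ is approximated by $3W/2\pi^2$, where
\be
W=e^{2\ell+2I(x)}(x/2)^{2c_1}Q_k .
\label{W}
\ee
With subscripts denoting derivatives of $Q=Q_k$, the conditions (\ref{cond}) become
\be
O\equiv2Q+Q_\ell=0,\qquad E\equiv\theta Q_\ell-xQ_x=0.
\label{OE}
\ee
Together they say that $W$ is stationary in $\ell$ and $x$, as noted in Ref.~\cite{KN13}.

\begin{table*}[t]
\caption{Coefficients of the polynomials $q_{4j}(\ell)$. The constant $\rho$ drops out of the real solutions.}
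\begin{tabular}{|c|c||r|r|r|r|r|r|}
\hline
$n_f$&$j$&$\ell^0$&$\ell^1$&$\ell^2$&$\ell^3$&$\ell^4$&$\ell^5$\\
\hline\hline
2&0&1.17861&$-1$&&&&\\
&1&0.35790&$-2.19583$&1.65517&&&\\
&2&0.32416&$-0.30764$&2.11338&$-1.51249$&&\\
&3&0.08323&$-0.66422$&$-0.03577$&$-0.94241$&0.71278&\\
&4&$\rho$&0.01369&0.34407&0.06682&0.15577&$-0.13641$\\
\hline
3&0&1.24280&$-1$&&&&\\
&1&0.33803&$-2.41884$&1.77778&&&\\
&2&0.32074&$-0.13256$&2.33318&$-1.67901$&&\\
&3&0.19641&$-0.73118$&$-0.27049$&$-1.02329$&0.80841&\\
&4&$\rho$&$-0.07118$&0.40547&0.15174&0.16188&$-0.15719$\\
\hline
\end{tabular}
\label{tq}
\end{table*}

The second property concerns the AF branches, which were previously identified order by order~\cite{KN11,KN13,KN20}. They are the roots with $v=x\ell\to0$ as $x\to0$. By (\ref{Q}), $xO$ and $xE$ are analytic at $v=x=0$ for any truncation of $c(x)$. Since $q_{k0}=-\ell+{\rm const}$ and $q_{k1}=ka\ell^2+\cdots$, we have
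\begin{align}
xO&=-2v+{\cal O}(x,v^2),\nonumber\\
xE&=-c_1x-kav^2+{\cal O}(x^2,xv,v^3).
\end{align}
So for every $k\ge1$ the OPT condition has exactly one AF branch, and it is real at small $x$. The RG condition has exactly two,
\be
L=-\frac1x\pm i\sqrt{\frac{c_1}{kax}}+{\cal O}(1).
\label{AF}
\ee
Only the universal coefficients $a$ and $c_1$ enter. For $n_f=2,3$ both are positive, so no choice of order or scheme makes these branches real at weak coupling. A real intersection can occur only at finite $x$.

The third property makes the fourth order calculable. Reference~\cite{KN13} obtains real solutions at order $k$ by the scheme change $m\to m(1+B_{k+1}g^{k+1})$, choosing $B_{k+1}$ so that the curves $O=0$ and $E=0$ touch. To the order retained, this change acts only through the term $m^2\sigma_0/x$. Its whole effect is to replace $r_{k+1}$ by a free constant $\rho$, which enters $Q_k$ only as $\rho x^k$. We exploit this redundancy by eliminating $\rho$. The combination
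\be
R_k\equiv E+\frac k2O=\Big(\theta+\frac k2\Big)Q_\ell+\sum_{j<k}(k-j)x^jq_{kj}
\label{R}
\ee
does not contain it. Each real point of $R_k=0$ with $x>0$ solves (\ref{OE}) for exactly one real $\rho$. At that point
\be
\frac{F^2}{\Lam^2}=-\frac{3}{4\pi^2}\,e^{2\ell+2I}\Big(\frac x2\Big)^{2c_1}Q_\ell ,
\label{val}
\ee
which does not contain $\rho$ either.

It remains to impose contact. Where $\partial_\ell R_k\ne0$, differentiating $O=0$ along $R_k=0$ gives
\be
2x^k\frac{d\rho}{dx}=\frac{1}{\partial_\ell R_k}\,\frac{\partial(O,E)}{\partial(\ell,x)} .
\ee
The curves therefore touch exactly where $d\rho=0$. On the same curve $dW=(\partial W/\partial\rho)\,d\rho$, because $W$ is stationary in $\ell$ and $x$, and $\partial W/\partial\rho\ne0$. Hence the contact solutions are the stationary points of (\ref{val}) along $R_k=0$. At order $k$ they are independent of $r_{k+1}$. For $k=4$, the unknown five-loop constant of $f$ and the six-loop RG coefficients affect only the value of $B_5$, and not $F/\Lam$.

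The fourth property concerns large orders. Convergence of the optimized expansion is proven for the anharmonic oscillator~\cite{osc}. In renormalizable models, contour representations and Borel properties have been studied for $a=1$~\cite{contour}, and the argument below builds on that idea. We assume that $c(x)$ and $A(x)$ are analytic at $x=0$, and that
\be
|r_{n+1}|\le K\,n!\,t_0^{-n}
\label{hyp}
\ee
for some $K,t_0>0$. These assumptions are customary in the $\ms$ scheme but are not proven. Under them,
\be
Q_k(\nu+c_1\ln k,\;t/k)\to Q_\infty(\nu,t)
\label{lim}
\ee
as $k\to\infty$, locally uniformly for complex $\nu$ and $|t|<t_0$. Moreover, $Q_\infty$ is the same in all schemes that share $\Lam$ and satisfy the assumptions.

For the proof, RG invariance gives $P=M^2\sum_{n\ge-1}r_{n+1}X^n$, where $M$ and $X$ are the running mass and coupling at the scale $M$. Write $m(\mu)=\hat m\,x^ae^{J(x)}$, with $J$ analytic and $J(0)=0$, and let $H=I-J$. After (\ref{subst}), set $y=k(1-\delta)$ and $X=\delta t/(yw)$. The solutions of (\ref{run}) become
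\begin{align}
M/m={}&w^{-a}e^{J(X)-J(\delta t/k)},\nonumber\\
w={}&1+\frac{\delta t}{y}\Big[\nu+c_1\ln y+(c_1-a)\ln w\nonumber\\
&\qquad\quad-H(X)+H(\delta t/k)\Big].
\label{w}
\end{align}
Fix a compact set of $(\nu,t)$, and take $y_0$ and $k$ large. For $|\delta|\le2$, $|y|\ge y_0$ and $|\arg y|<\pi$, the second equation is a contraction of the disk $|w-1|\le\frac12$. So $w$ is analytic there, $w-1={\cal O}(\ln|y|/|y|)$, and $M/m$ is bounded. Now $Q_k=\sum_{n=-1}^kr_{n+1}T_{kn}$, with
\be
T_{kn}=\oint\frac{d\delta}{2\pi i}\,\frac{(M/m)^2X^n}{\delta^{k+1}(1-\delta)} .
\ee

For fixed $n$, we deform the contour as in singularity analysis~\cite{FO}. It consists of an arc of $|y|=y_0$, the rays $\arg y=\pm3\pi/4$, and an arc of $|\delta|=2$. The last arc contributes an exponentially small amount. On the rest, $\delta^{-k-1}\to e^y$, with a bound on the rays that decays exponentially in $|y|$ and is uniform in $k$. Hence each $T_{kn}$ converges. For $n=-1$ this argument applies to $tT_{k,-1}$, which vanishes at $t=0$, and the maximum principle removes the factor $t$.

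For $y_0\le n\le k$ we use instead the circle $|\delta|=1-n/k$, shrinking it to zero when $n=k$. On it $|y|\ge n$, so $|w|^{-n}\le n^{K'}$ for a constant $K'$. Also $|\delta|^{n-k}\le e^n$. The angular average of $|1-\delta|^{-2}$ is $1/(1-|\delta|^2)\le k/n$, so that of $k|y|^{-n-1}$ is at most $n^{-n}$. It follows that
\be
|T_{kn}|\le K''n^{K'}(e|t|/n)^n
\ee
uniformly in $k$. By (\ref{hyp}) and Stirling's formula, the sum over $n$ is dominated by a convergent series for $|t|<t_0$. This proves (\ref{lim}).

To identify the limit, put $u=y/t$ and note that $m/\Lam\to e^\nu(t/2)^{c_1}$. At $k=\infty$, Eq.~(\ref{w}) describes the theory whose RG invariants are $mu^a$ and $\Lam e^{-u}$. Thus, term by term,
\be
m^2Q_\infty=\int\frac{du}{2\pi i\,u}\,e^{tu}\,P\big(\hat m=mu^a,\ \Lam e^{-u}\big)
\ee
along a Hankel contour, which is a Borel transform. Each Taylor coefficient of $Q_\infty$ in $t$ involves finitely many terms of the large-$u$ expansion of $P$. As a formal series in the invariants, $P$ is the same in every scheme. This completes the proof.

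Locally uniform convergence of analytic functions preserves nondegenerate stationary points. Every such point of $e^{2\nu}(t/2)^{2c_1}Q_\infty$ with $0<|t|<t_0$ is therefore a limit of RGOPT solutions. Along that sequence $\tilde\alpha_S\propto1/k$, and $F/\Lam$ has a scheme-independent limit. We have not shown that such a point exists in QCD, or that its value is the true $F/\Lam$. Nor does the argument cover the contact solutions, whose scheme changes with $k$.

We come to the numerical results, beginning with the $\ms$ prescription of Ref.~\cite{KN11} for $n_f=2$ and $k=3$. Here we use the four-loop $c(x)$ and the Pad\'e form of $\Lam$ adopted in that paper. With $r_4=0$ we recover its root $\tilde\alpha_S=0.61\pm0.33i$, $\tilde L=-0.13\mp0.04i$, and the value $F/\Lam=0.35\pm0.08i$. This root is very sensitive to $r_4$, since $d\ln F/dr_4=x^3/2Q\simeq1.7\pm1.1i$. Raising $r_4$ to its true value $0.164$, and solving again by Newton iteration, leads to
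\begin{align}
&\tilde\alpha_S=0.70\pm0.29i,\qquad \tilde L=0.58\mp0.27i,\nonumber\\
&F/\Lam=0.58\pm0.22i .
\end{align}
The agreement between second and third orders behind the value 255 MeV thus depended on the estimate of $s_4$. The large-order result suggests a reason. The usual ultraviolet renormalon~\cite{ren} corresponds to $t_0=2$, whereas these roots have $|t|=k|x|>3$.

The real solutions are far less sensitive. At $k=3$ they do not depend on $r_4$ at all. At $k=4$ we use the five-loop $c(x)$ and follow the real root of $R_4$ that stays finite as $x\to0$. The corresponding branch gives the published solutions at lower orders. At $x=0.45$, for example, Table~\ref{tq} gives
\begin{align}
R_4={}&0.13647-1.31653\ell+0.20858\ell^2\nonumber\\
&+0.00469\ell^3-0.00396\ell^4\qquad(n_f=2),\nonumber\\
R_4={}&0.23722-1.20711\ell+0.19035\ell^2\nonumber\\
&+0.01156\ell^3-0.00508\ell^4\qquad(n_f=3).
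\end{align}
Table~\ref{tscan} shows that (\ref{val}) has a maximum between $x=0.44$ and $0.46$ in both cases. Interpolation places it at $x=0.452$ for $n_f=2$ and $x=0.454$ for $n_f=3$. Our main result is
\be
\frac{F}{\Lam}\bigg|_{n_f=2}=0.238,\qquad \frac{F}{\Lam}\bigg|_{n_f=3}=0.256 .
\label{main}
\ee
At these points $d\ln F/dr_4\simeq0.035$, and $t=kx\simeq1.8$.

\begin{table}[t]
\caption{Points on $R_4=0$ that bracket the contact solution.}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
$n_f$&$x$&$\ell$&$Q_\ell$&$I$&$F/\Lam$\\
\hline\hline
2&0.44&0.13902&$-1.78358$&0.04448&0.23767\\
&0.45&0.10542&$-1.87347$&0.04567&0.23800\\
&0.46&0.06646&$-1.98232$&0.04687&0.23788\\
\hline
3&0.44&0.23505&$-1.64211$&0.03865&0.25537\\
&0.45&0.20310&$-1.72146$&0.03972&0.25577\\
&0.46&0.16589&$-1.81811$&0.04079&0.25574\\
\hline
\end{tabular}
\label{tscan}
\end{table}

\begin{table}[t]
\caption{Real solutions at successive orders. Order $k$ uses the $(k+1)$-loop $c(x)$ in the RG condition. All ratios refer to the five-loop $\Lam$.}
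\begin{tabular}{|c|c||c|c|c|}
\hline
$n_f$&$k$&$\tilde L$&$\tilde\alpha_S$&$F/\Lam$\\
\hline\hline
2&2&$-1.53$&0.460&0.211\\
&3&$-1.87$&0.347&0.222\\
&4 (new)&$-2.11$&0.294&0.238\\
\hline
3&2&$-1.37$&0.507&0.235\\
&3&$-1.76$&0.374&0.240\\
&4 (new)&$-2.01$&0.317&0.256\\
\hline
\end{tabular}
\label{tres}
\end{table}

Table~\ref{tres} compares successive orders. The rows $k=2,3$ check both our input and the elimination of $\rho$. For $n_f=3$ they reproduce the $\tilde L$ and $\tilde\alpha_S$ of Ref.~\cite{KN13p}. If $I(x)$ is truncated after $x^2$, they give $F/\Lam=0.236$ and $0.2409$, the values listed there.

To convert (\ref{main}) we keep the earlier inputs, so that any change comes from the calculation. They are $F_\pi=92.3$ MeV~\cite{KN11}, with $F_\pi/F=1.073(15)$ for $n_f=2$ and $1.172(43)$ for $n_f=3$~\cite{KN13p}. Then
\begin{align}
\Lam^{n_f=2}_{\ms}&=361\pm26\pm5\ {\rm MeV},\nonumber\\
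\Lam^{n_f=3}_{\ms}&=308\pm20\pm11\ {\rm MeV}.
\end{align}
The first error is the full shift from third to fourth order. The second comes from $F_\pi/F$.

The first error is an estimate within the contact prescription, and is not a bound. The last step raises $F/\Lam$ by 7\% for $n_f=2$ and 6\% for $n_f=3$, while the preceding step raised it by 5\% and 2\%. For $n_f=3$ the new value lies just above the third-order range $0.2409$--$0.2546$ of Ref.~\cite{KN13p}. The term needed to reach a real solution also decreases slowly: for $n_f=3$, $\rho x^k$ is $-0.25$ at $k=3$ and $-0.23$ at $k=4$, against $Q=0.79$ and $0.88$. Our error for $n_f=3$ is accordingly larger than the earlier one.

The lattice values are $\Lam^{n_f=2}=310(20)$ MeV~\cite{ALPHA} and $\Lam^{n_f=3}=338(10)$ MeV~\cite{FLAG}. Our results differ from them by about 1.5 and 1.2 times the combined errors, in opposite directions. They extend the analytic calculation but do not match the precision of the lattice.

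In conclusion, published five-loop results complete the third order of RGOPT for $F/\Lam_{\ms}$ and determine its real fourth-order solutions without any guessed coefficient. The exact subtraction destabilizes the complex third-order root, and the fourth order shows that the real solutions have not yet settled. At all orders, the AF branches of the RG condition form a complex pair at weak coupling, and under the stated assumptions the approximants have a scheme-independent limit. The next order requires $r_5$, and hence the five-loop constant of the massive correlator together with six-loop RG functions.

\end{document}
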